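\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tV}{\widetilde V}
\newcommand{\norm}[1]{\lVert #1\rVert}
\begin{document}

\title[Measure rigidity for generalized Cuntz algebras]
{Measure rigidity for generalized Cuntz algebras,
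and convergence to equilibrium in spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product system $E$ of finite-dimensional Hilbert spaces over $\NN^2$
gives two commuting endomorphisms of its Cuntz algebra $\Oo_E$.
For one lexicographic system they extend the maps $\times2$ and $\times3$
of the circle. We construct product systems for which they have
exactly one invariant state. More strongly, every state which is invariant
in one interior direction of $\NN^2$ is carried to this state by the other
directions. No hypothesis on entropy is needed. In the language of spin
chains, we obtain a homogeneous nearest-neighbor unitary circuit
under which every translation-invariant state converges to the trace,
with a bound on the number of exceptional times which does not depend
on the state.
\end{abstract}
\maketitle

\section*{Introduction}

Product systems are the invariants of semigroups of endomorphisms
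of $B(\Hh)$ \cite{arv}. To a product system $E$ of finite-dimensional
Hilbert spaces over a semigroup $P$, Fowler \cite{fowler} attached a
$C^*$-algebra $\Oo_E$ which is generated by one Cuntz family for each fiber.
These families implement an action $\alpha$ of $P$ by unital endomorphisms,
both on $\Oo_E$ and on $B(\Hh)$ whenever $\Oo_E$ is represented on $\Hh$.
An invariant state for any of these actions restricts to an invariant state
of $\Oo_E$, so the first problem of their ergodic theory is to find
the invariant states of $\Oo_E$.

For $P=\NN$ there are far too many: every shift-invariant state of
the UHF algebra $\bigotimes M_n$ gives one on $\Oo_n$.
For $P=\NN^2$ the problem contains a famous question of rigidity.
If $E$ is Fowler's lexicographic system with dimensions $2$ and $3$,
the generators of $\alpha$ extend the maps $\times2$ and $\times3$
of the circle. Furstenberg conjectured that Lebesgue measure is the
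only nonatomic probability measure invariant under both, and Rudolph
\cite{rudolph} proved this for ergodic measures of positive entropy.
Furstenberg also conjectured that the powers of one map carry each
nonatomic invariant measure of the other to Lebesgue measure;
this was disproved by Badea and Grivaux \cite{bg}.

The same problem arises in statistical mechanics. The core of $\Oo_E$ is the
algebra of a spin chain, $\alpha_{(1,1)}$ is the shift, and the other
$\alpha_s$ are time evolutions of finite range. One expects a typical
such evolution to drive states towards the trace, which is the state of
infinite temperature. The problem has been studied most closely for Clifford
automata. G\"utschow, Uphoff, Werner and Zimbor\'as \cite{guwz} suggested that
for some of these the trace might be the only invariant state.
Convergence to the trace, in some cases along a set of times of density one,
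is known for special initial states: stabilizer states, product states,
short-range entangled states near the trace, and states which have been
exposed to noise, among others \cite{guwz,kr,cat}.
Uniquely ergodic automorphisms can be built from anticommutation
relations \cite{nt}, but we know of no earlier translation-invariant evolution
of finite range for which the trace was shown to be the only state invariant in
space and time.

In this paper we construct product systems for which the analogues of both
of Furstenberg's conjectures hold, with no exceptional states at all.
In Section~\ref{section:action} we describe the canonical action and define
a product system $E^w$ for each unitary $16\times16$ matrix $w$.
We impose three conditions on $w$, and show in
Section~\ref{section:admissible} that almost every $w$ satisfies them.
Section~\ref{section:predictors} contains some lemmas on von Neumann algebras.
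In Section~\ref{section:main} we prove our main result,
Theorem~\ref{theorem:main}. It implies that the evolution defined by $E^w$
carries \emph{every} translation-invariant state of the spin chain to the
trace, without averaging in time. Moreover, the number of times at which
a given observable is a given distance from equilibrium is bounded
independently of the state. In Section~\ref{section:OE} we deduce that
$\Oo_{E^w}$ has a unique invariant state.
It follows that $\Oo_{E^w}$ is simple, although its dimension function is not
injective, so that the criterion of \cite{fowler} does not apply.

The proof has three classical models. As in Rudolph's theorem, conditional
information is constant along certain lines in $\ZZ^2$. We express this by
the resolvent argument from Petz's theory of sufficiency \cite{petz}.
As in the high entropy method of Einsiedler and Katok \cite{ek}, we then
exploit commutators between different directions; for this our systems have the
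three-velocity geometry of the tri-unitary circuits of \cite{jki}.
The hypothesis of positive entropy is replaced by a fact with no commutative
counterpart: if one observable is determined by the left half of the chain
and another by the right half, then they commute on the state vector.
For this reason our results say nothing about Furstenberg's
conjecture on the circle.

\section{The canonical action of a product system}\label{section:action}

Let $E$ be a product system of finite-dimensional Hilbert spaces over $\NN^2$,
and let $e_1,e_2$ be the generators of $\NN^2$. We use the following facts
from \cite{fowler}. The algebra $\Oo_E$ is generated by a universal Cuntz
representation $i_E$, and is the closed span of the elements
$i_E(\xi)i_E(\eta)^*$. Those for which $\xi$ and $\eta$ lie in the same fiber
span a copy of the UHF algebra $\Ff_E=\varinjlim\Kk(E_s)$, and there is a faithful
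expectation $\Phi:\Oo_E\to\Ff_E$ which annihilates the others.
(For the fact that $\Oo_E\ne0$, see \cite{am}.)
If $\Bb_s$ is an orthonormal basis for $E_s$, then
\[
\alpha_s(z):=\sum_{\xi\in\Bb_s}i_E(\xi)\,z\,i_E(\xi)^*
\]
defines the \emph{canonical action} of $\NN^2$ on $\Oo_E$.
It takes $T\in\Kk(E_t)$ to $1\otimes T\in\Kk(E_s\otimes E_t)$.

Let $\Aa$ be the inductive limit of copies of $\Ff_E$ under $\alpha_{(1,1)}$,
and let $\tau$ be its tracial state. Then $\alpha$ extends from $\Ff_E$ to an action
of $\ZZ^2$ on $\Aa$. Give $\ZZ^2$ the coordinatewise order, and for $p\le q$ put
$\Aa[p,q]:=\alpha_p(\Kk(E_{q-p}))$. These are full matrix algebras, and
\begin{equation}\label{eq:intervals}
\Aa[o,q]=\Aa[o,p]\otimes\Aa[p,q]\qquad\text{for $o\le p\le q$.}
\end{equation}
Here and below, $\otimes$ denotes the algebra generated by commuting algebras, all
but at most one of which are full matrix algebras.
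We call the elements of the algebras $\Aa[p,q]$ \emph{local}.
By \eqref{eq:intervals}, $\Aa$ is the spin chain $\bigotimes_\ZZ\Kk(E_{(1,1)})$
and $\alpha_{(1,1)}$ is its shift.

\begin{example}
\emph{(Lexicographic product systems.)}
Let $E$ be the system $E(m,n)$ of \cite{fowler}, with $m,n\ge2$.
In its distinguished representation on $L^2(\TT)$, the algebra $\Ff_E$
contains the multiplication operators $C(\TT)$. On these,
$\alpha_{e_1}$ and $\alpha_{e_2}$ are composition with
$\zeta\mapsto\zeta^m$ and $\zeta\mapsto\zeta^n$.
By the Markov--Kakutani theorem, every probability measure invariant under both
maps extends to an invariant state of $\Oo_E$.
\end{example}

\begin{example}\label{example:Ew}
\emph{(Controlled Pauli systems.)}
Let $K:=\ZZ_2\times\ZZ_2$, and index the identity and the three self-adjoint Pauli matrices
as $\sigma_g$, $g\in K$, with $\sigma_0=1$. Then
$\sigma_g\sigma_k=\chi(g,k)\sigma_k\sigma_g$ for a nondegenerate bicharacter
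$\chi$. Let $H:=\ell^2(K\times K)$, and define representations of $K$ on $H$ by
\[
U_g\delta_{k,l}:=\chi(g,k)\delta_{k,l},\qquad
V_g\delta_{k,l}:=\chi(g,l)\delta_{k,l}.
\]
Fix a unitary $w$ on $H$, and put $\tU_g:=wU_gw^*$ and $\tV_g:=wV_gw^*$.

Every unitary $\theta:E_{e_1}\otimes E_{e_2}\to E_{e_2}\otimes E_{e_1}$
is the commutation relation of a product system over $\NN^2$ \cite{fs}.
We write $E^w$ for the system with $E_{e_1}=E_{e_2}=\CC^2\otimes H$ and
\begin{equation}\label{eq:theta}
\theta(\xi\otimes\delta_{k,l}\otimes\eta\otimes\zeta)
:=\sigma_l\eta\otimes w\delta_{k,l}\otimes\sigma_k\xi\otimes\zeta.
\end{equation}
\end{example}

From now on $E=E^w$. Let $a_p(g)$ and $b_p(g)$ be the images under $\alpha_p$
of $\sigma_g\otimes1\in\Kk(E_{e_1})$ and $\sigma_g\otimes1\in\Kk(E_{e_2})$,
respectively. For $T\in B(H)$, let $c_p(T)$ be the image of
$1\otimes T\in\Kk(E_{e_n})$ under $\alpha_{p-e_n}$. This is the same for $n=1$
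and $n=2$, because $\theta$ does not act on the last tensor factor.
Let $A_p$, $B_p$ and $C_p$ be the matrix algebras spanned by these three families.
Then
\begin{equation}\label{eq:steps}
\Aa[p,p+e_1]=A_p\otimes C_{p+e_1},\qquad
\Aa[p,p+e_2]=B_p\otimes C_{p+e_2},
\end{equation}
and \eqref{eq:theta} gives
\begin{equation}\label{eq:relations}
\begin{split}
a_p(g)\,a_{p+e_2}(g)&=c_{p+e_1}(U_g)=c_{p+e_2}(\tU_g),\\
b_p(g)\,b_{p+e_1}(g)&=c_{p+e_1}(V_g)=c_{p+e_2}(\tV_g).
\end{split}
\end{equation}
In particular $A_p\subseteq C_{p+e_2}\otimes A_{p+e_2}$ commutes with $B_p$,
and $A_{p+e_2}\subseteq A_p\otimes C_{p+e_1}$ commutes with $B_{p+e_1}$.

In the rest of the paper $g,h,k,l$ denote \emph{nonzero} elements of $K$.
Consider the group commutators
\[
W_{g,h}:=(\tU_gV_h)^2,\qquad W'_{g,h}:=(U_g\tV_h)^2.
\]
We call $w$ \emph{admissible} if
\begin{itemize}
\item[(i)] $W_{g,h}W'_{k,l}-W'_{k,l}W_{g,h}$ is invertible for all $g,h,k,l$;
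\item[(ii)] each row and each column of the $3\times3$ arrays $(W_{g,h})$ and
$(W'_{g,h})$ generates the algebra $B(H)$; and
\item[(iii)] every local eigenvector of $\alpha_{e_1}$ or of $\alpha_{e_2}$
is a scalar.
\end{itemize}

\begin{remark}\label{remark:symmetry}
Two changes of notation preserve \eqref{eq:intervals}, \eqref{eq:steps},
\eqref{eq:relations} and conditions (i)--(iii).
\emph{Transposition} exchanges the coordinates of $\ZZ^2$, exchanges $a$ and $b$,
and replaces $(U,V,\tU,\tV)$ by $(\tV,\tU,V,U)$.
\emph{Reflection} replaces $\alpha_p,a_p,b_p,c_p$ by
$\alpha_{-p},a_{-p-e_1},b_{-p-e_2},c_{-p}$, replaces $\Aa[p,q]$ by the commutant of
$C_{-p}$ in $C_{-q}\otimes\Aa[-q,-p]$, and replaces $(U,V,\tU,\tV)$ by
$(\tU,\tV,U,V)$. Thus reflection exchanges $W$ and $W'$.
\end{remark}

\section{Admissible unitaries}\label{section:admissible}

Let $L_p:=\bigcup_{o\le p}\Aa[o,p]$. By \eqref{eq:steps}, the commutant of $C_p$
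in $L_p$ is
\[
L_p^-:=L_{p-e_1}\otimes A_{p-e_1}=L_{p-e_2}\otimes B_{p-e_2}.
\]
An element which belongs to every $L_p$ is central in $\Aa$, and hence a scalar.

\begin{prop}\label{prop:generic}
The unitaries which are not admissible lie in a countable union of
proper real algebraic subsets of $U(16)$. In particular, almost every
unitary is admissible.
\end{prop}

\begin{proof}
Each of the finitely many requirements in (i) and (ii) fails on a real algebraic
set. Since $U(16)$ is a connected real analytic manifold, a proper algebraic subset
is null, and it suffices to meet these requirements one at a time.
We identify $H$ with $(\CC^2)^{\otimes4}$ in various ways, and write $X_n$ and $Z_n$
for the Pauli matrices in the $n$th factor.

For (i), note that each of the commuting pairs $(U_k,V_h)$ and $(U_g,V_l)$ has four
joint eigenspaces of dimension four. So we may assume $U_k=Z_1$ and $V_h=Z_2$,
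and choose $w_0$ with $w_0U_gw_0^*=Z_2$ and $w_0V_lw_0^*=Z_1$.
For $w=\exp(i\epsilon(X_2+X_1Z_2))w_0$ we have
\[
W_{g,h}=1+4i\epsilon X_2+O(\epsilon^2),\qquad
W'_{k,l}=1-4i\epsilon X_1Z_2+O(\epsilon^2).
\]
Their commutator $32\epsilon^2X_1X_2Z_2+O(\epsilon^3)$ is invertible for small
$\epsilon\ne0$.

For (ii), let $R$ run through $Z_1Z_2$, $Z_1Z_3$ and $Z_2Z_3$. Up to adjoints and
unitary equivalence, a row or column consists of the three operators $(RQ)^2$, where
$Q$ is a self-adjoint unitary of trace zero, and every such $Q$ occurs for some $w$.
View $H$ as a sum of copies of $\CC^2$ over the vertices of a cube.
Assign a positive invertible $2\times2$ matrix to each edge, so that the $24$
eigenvalues are distinct and two of the matrices at one vertex do not commute.
Let $T_n$ be the self-adjoint operator which acts by these matrices, in both directions,
along the edges parallel to the $n$th axis. Spectral projections of the $T_n^2$
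give the projections onto the edges, and their products give the projections onto
the vertices. It follows that $T_1,T_2,T_3$ generate $B(H)$. Now take
$Q:=\exp(i\epsilon(T_1+T_2+T_3))Z_1Z_2Z_3$, which is conjugate to $Z_1Z_2Z_3$. Then
\[
(Z_mZ_nQ)^2=1-2i\epsilon(T_m+T_n)+O(\epsilon^2).
\]
Since generating $B(H)$ is an open condition, these operators do so for small
$\epsilon\ne0$.

For (iii), we first show that if (i) holds, then $\alpha_{e_1}$ and
$\alpha_{e_2}$ cannot \emph{both} have nonscalar local eigenvectors.
Let $z$ be such an eigenvector for $\alpha_{e_2}$. Whether $z\in L_p$ depends only on
$p_1$, and after a translation we may assume that $z\in L_p$ exactly when $p_1\ge1$.
If $p_1=0$, then $z\in L_{p+e_1-e_2}\subseteq L_{p+e_1}^-=L_p\otimes A_p$,
and $z$ has a nonzero component $\lambda$ in some $L_pa_p(g)$.
Since $L_pa_p(g)\subseteq L_{p+e_2}a_{p+e_2}(g)$, the components of $z$ do not depend
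on $p_2$. Hence $\lambda$ is an eigenvector of $\alpha_{e_2}$, and
\[
\lambda=x\,a_{-e_2}(g)=x\,c_0(\tU_g)a_0(g)\qquad\text{for some $x\in L_0^-$.}
\]
In the same way we obtain a nonzero eigenvector $\mu=y\,c_0(V_h)b_0(h)$ of
$\alpha_{e_1}$, with $y\in L_0^-$. For large $n$, the elements
$\alpha_{-ne_2}(\lambda)$ and $\alpha_{ne_1}(\mu)$ lie in the two factors
of a decomposition \eqref{eq:intervals}. So $\lambda\mu=\mu\lambda\ne0$, which says that
$xy\otimes\tU_gV_h=yx\otimes V_h\tU_g\ne0$ in $L_0^-\otimes C_0$.
Then $W_{g,h}$ is a scalar, contrary to (i).

Now fix $n$, put $D:=\Aa[(-n,-n),(n,n)]$, and let $Y_m$ be the set of $w$ for which
$\alpha_{e_m}$ has a nonscalar eigenvector in $D$. Then $w\in Y_m$ exactly when there
is a nonzero $z\in D$ with $\tau(z)=0$ and $\alpha_{e_m}^j(z)\in D$ for
$1\le j\le\dim D$. Identify $\Aa$ with
$\bigotimes_\ZZ\Kk(E_{e_1}\otimes E_{e_2})$, which does not depend on $w$.
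These conditions on $z$ are then linear, with coefficients polynomial in $w$ and $w^*$.
So $Y_m$ is real algebraic. Inverting \eqref{eq:theta} shows that exchanging
the coordinates of $\NN^2$ turns $E^w$ into a copy of $E^{\Sigma w^*\Sigma}$, where
$\Sigma$ is the flip on $\ell^2(K\times K)$. Thus if one of $Y_1,Y_2$ is all of $U(16)$,
so is the other. The previous paragraph shows that this is impossible.
\end{proof}

From now on $w$ is admissible. Condition (iii) will be used only through the next Lemma.

\begin{lemma}\label{lemma:mixing}
Let $d$ be $e_1$, $e_2$ or $e_1-e_2$. Let $D$ be a finite-dimensional unital
$C^*$-subalgebra of local elements, and let $\Phi_n$ be the $\tau$-preserving expectation
of $\Aa$ onto $\alpha_{nd}(D)$. If $\varphi$ is a bounded functional on $\Aa$ such that
$\varphi=\varphi\circ\Phi_{n+1}$ on $\alpha_{nd}(D)$ for every $n\ge0$,
then $\varphi=\varphi(1)\tau$ on $D$.
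\end{lemma}

\begin{proof}
We claim that every local eigenvector $z$ of $\alpha_d$ is a scalar.
By (iii) we may assume $d=e_1-e_2$. If $z\in L_q$, then $z\in L_{q\pm d}$, so $z$ commutes with
\[
a_{q-d}(g)=a_{q-e_1}(g)c_q(U_g)\quad\text{and}\quad
b_{q+d}(h)=b_{q-e_2}(h)c_q(\tV_h).
\]
The square of their product is $c_q(W'_{g,h})$. By (ii), $z$ commutes with $C_q$,
and therefore with $A_{q-e_1}$ and $B_{q-e_2}$.
Thus $z\in L_{q-e_1}\cap L_{q-e_2}$, and the claim follows by induction.

The map $T:=\alpha_{-d}\circ\Phi_1$ is a contraction of $D\cap\ker\tau$ in the norm
of $L^2(\tau)$. An eigenvector whose eigenvalue has modulus one would be fixed by
$\Phi_1$, and so would be an eigenvector of $\alpha_d$. Hence $T^n\to0$, and
$\varphi(z)=\varphi(\alpha_{nd}(T^nz))\to0$ for $z\in D\cap\ker\tau$.
\end{proof}

\section{Labels and predictors}\label{section:predictors}

In this section $M$ is a von Neumann algebra on $\Hh$, $\Omega\in\Hh$ is a nonzero vector,
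and $\omega(z):=(z\Omega\mid\Omega)$. Let $s=s_M\in M$ be the projection onto
$\overline{M'\Omega}$, so that for $z\in M$ we have $z\Omega=0$ if and only if $zs=0$.
We call the elements of $sMs$ \emph{reduced}. With $P:=s_Ms_{M'}$, the algebra $sMs$ acts
faithfully on $P\Hh$ with cyclic and separating vector $\Omega$.
Let $\Delta$ be its modular operator.

A vector $\xi$ is a \emph{label} for $M$ if $\xi=z\Omega=z'\Omega$ for some self-adjoint
$z\in M$ and $z'\in M'$, which we call left and right \emph{representatives} of $\xi$.
By standard modular theory, a self-adjoint $z\in M$ represents a label if and only if
$\omega(zy)=\omega(yz)$ for all $y\in M$; for reduced $z$ this says that $z$ is fixed by the
modular group. A left representative commutes with $s$, and $\hat\xi:=zs$ is the
unique reduced one. For a bounded real Borel function $F$ we have
$F(z)\Omega=F(z')\Omega$, and we denote this label by $F(\xi)$.
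A label is \emph{sharp} if it is represented by projections.
If $\xi$ is a label for two nested algebras, it is a label for every algebra between them.

Let $a\in M'$ be a self-adjoint unitary, and let $t$ be a positive rational number.
We call $x\in M$ a \emph{$t$-predictor} of $a$ in $M$ if
\begin{equation}\label{eq:predictor}
\omega(za)=t\,\omega(xz)+\omega(zx)\qquad\text{for all $z\in M$.}
\end{equation}
This is a linear Radon--Nikodym derivative in the sense of Sakai.
In terms of the semi-inner product
$\langle x,z\rangle_t:=t\omega(xz^*)+\omega(z^*x)$, it says that
$\langle x,z\rangle_t=\omega(z^*a)$ for all $z\in M$.
We write $\norm{\cdot}_t$ for the associated seminorm.

\begin{lemma}\label{lemma:predictor}
\textup{(1)} There is a unique reduced $t$-predictor $x_t$ of $a$ in $M$. We have
$\norm{x_t}\le t^{-1/2}$, $\norm{x_t}_t\le\norm\Omega$ and $tx_t^*=x_{1/t}$,
and $t\mapsto x_t$ is strongly continuous. Every $t$-predictor $x$ satisfies $xs=sx=x_t$.

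\textup{(2)} Let $m$ be the supremum of the range projections of the $x_t$.
Then $m\Omega$ is a label for $M$, and $\omega(z(1-m)a)=\omega((1-m)za)=0$ for all $z\in M$.

\textup{(3)} If a label has a right representative which commutes with $a$, then
its left representatives commute with every $x_t$.
\end{lemma}

\begin{proof}
(1) Tomita's lemma \cite[Lemma~2.5.12]{br} says that for $\lambda>0$ and $y'$ in the
commutant, $(\lambda+\Delta)^{-1}y'\Omega=y\Omega$ for an element $y$ of the algebra with
$\norm y\le\norm{y'}/(2\sqrt\lambda)$. Applying it to $PaP$ gives a reduced $x_t$, with
the stated bound on its norm, such that
\[
x_t\Omega=(1+t\Delta)^{-1}Pa\Omega.
\]
This equation gives \eqref{eq:predictor} for reduced $z$, and both sides of
\eqref{eq:predictor} are unchanged when $z$ is replaced by $szs$.
It also gives continuity on $M'\Omega$, and hence strong continuity.
The difference $y$ of two $t$-predictors has $\norm y_t=0$, so $ys=sy=0$.
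Taking complex conjugates in \eqref{eq:predictor} gives $tx_t^*=x_{1/t}$, and finally
$\norm{x_t}_t^2=\omega(x_t^*a)\le\norm{x_t}_t\norm\Omega$.

(2) The closed span $\Ll$ of the vectors $x_t\Omega$ is the cyclic subspace of
$Pa\Omega$ for $\Delta$. Since $s-m$ is the largest reduced projection which annihilates
$\Ll$, it is fixed by the modular group. Since $Pa\Omega\in\Ll$, we have
$\omega(z(1-m)a)=0$, and the other equation follows by taking adjoints.

(3) Let $z$ be a left representative and $\lambda$ a real number. Then
$\Ad e^{i\lambda z}$ preserves $\omega$ on $M$ and on $Ma$, and fixes $s$.
By uniqueness it fixes $x_t$.
\end{proof}

\begin{lemma}\label{lemma:monotone}
Let $N\supseteq M$ be a von Neumann algebra, and suppose $a=va'$ for self-adjoint unitaries
$v\in N\cap M'$ and $a'\in N'$. Let $x$ be a $t$-predictor of $a$ in $M$, and $x'$ a
$t$-predictor of $a'$ in $N$. Then $\norm x_t\le\norm{x'}_t$, with equality if and only if
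$xv$ is a $t$-predictor of $a'$ in $N$.
\end{lemma}

\begin{proof}
We have $\langle x',xv\rangle_t=\omega(x^*a)=\norm x_t^2=\norm{xv}_t^2$, and hence
$\norm{x'-xv}_t^2=\norm{x'}_t^2-\norm x_t^2$.
\end{proof}

\begin{lemma}\label{lemma:commute}
Let $a,b\in M'$ be commuting self-adjoint unitaries, with reduced predictors
$x_t$ and $y_t$ in $M$. Suppose that for all $t$ and all $z\in M$,
\[
\omega(zab)=\omega\bigl((tx_tz+zx_t)b\bigr)=\omega\bigl((ty_tz+zy_t)a\bigr).
\]
Then $x_ty_u=y_ux_t$ for all $t$ and $u$.
\end{lemma}

\begin{proof}
Compute $\omega(zab)$ in two ways, using the hypothesis and then \eqref{eq:predictor}.
With $x=x_t$ and $y=y_u$ we obtain
\[
\omega(tu\,yxz+u\,yzx+t\,xzy+zxy)=\omega(tu\,xyz+t\,xzy+u\,yzx+zyx).
\]
Fix $u$ and put $c_t:=x_ty_u-y_ux_t$. Then $\omega(zc_t)=tu\,\omega(c_tz)$ for $z\in M$.
It follows that $\omega(c_{t'}^*c_t)$ is equal both to $tu\,\omega(c_tc_{t'}^*)$ and to
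$t'u\,\omega(c_tc_{t'}^*)$. So $c_t\Omega\perp c_{t'}\Omega$ whenever $t'\ne t$.
Letting $t'\to t$ gives $c_t\Omega=0$, and $c_t=0$ because $c_t$ is reduced.
\end{proof}

The last Lemma is a form of a theorem of Raynaud \cite{raynaud}; we include a proof.

\begin{lemma}\label{lemma:ultra}
Let $M_n$ be a von Neumann algebra on $\Hh_n$ for each $n$, and let $\Hh$ be an ultraproduct
of the $\Hh_n$. Let $M$ and $R$ be the von Neumann algebras on $\Hh$ generated by the
bounded sequences from $(M_n)$ and from $(M_n')$, respectively. Then $R=M'$.
\end{lemma}

\begin{proof}
Clearly $R\subseteq M'$. Each projection in $M'$ is a sum of projections onto cyclic subspaces
$\overline{M\xi}$. It is therefore enough to find, for each $\eta\perp M\xi$, a projection
$f\in R$ with $f\xi=\xi$ and $f\eta=0$; the infimum of these is the projection onto
$\overline{M\xi}$.

Write $\xi=(\xi_n)$ and $\eta=(\eta_n)$. The supremum $\epsilon_n$ of
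$\lvert(z\xi_n\mid\eta_n)\rvert$ over contractions $z\in M_n$ tends to zero along the ultrafilter.
Let $\varphi_n,\psi_n$ be the functionals on $M_n'$ given by $\xi_n,\eta_n$, and let
$\xi_n^0,\eta_n^0$ be their vectors in the positive cone of a standard form of $M_n'$.
The partial isometries $v:y\xi_n\mapsto y\xi_n^0$ and $u:y\eta_n\mapsto y\eta_n^0$
intertwine $M_n'$. So $u^*v\in M_n$, and $(\xi_n^0\mid\eta_n^0)\le\epsilon_n$.
By the Powers--St{\o}rmer inequality \cite{haagerup},
\[
\norm{\varphi_n-\psi_n}\ge\norm{\xi_n^0-\eta_n^0}^2\ge\varphi_n(1)+\psi_n(1)-2\epsilon_n.
\]
Hence the support $f_n\in M_n'$ of the positive part of $\varphi_n-\psi_n$ satisfies
$\varphi_n(1-f_n)+\psi_n(f_n)\le\epsilon_n$, and we can take $f=(f_n)$.
\end{proof}

\section{Convergence to the trace}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $w$ be admissible, let $E=E^w$, and let $r\in\ZZ^2$ have nonzero coordinates.
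For every $z\in\Aa$ and $\epsilon>0$ there is an integer $\kappa$ such that,
for every $\alpha_r$-invariant state $\omega$ of $\Aa$, the set
\[
\{p\in\ZZ^2/\ZZ r:\lvert\omega(\alpha_p(z))-\tau(z)\rvert>\epsilon\}
\]
has at most $\kappa$ elements. In particular, $\omega\circ\alpha_p\to\tau$ in the
weak$^*$ topology as $p\to\infty$ in $\ZZ^2/\ZZ r$.
\end{theorem}

A limit of the states $\omega\circ\alpha_p$ forgets the correlations with
distant parts of the chain, and the proof needs them. We therefore take limits of
larger objects. A \emph{tower} consists of a unital representation of $\Aa$ on a Hilbert space
$\Hh$, which we suppress from the notation, a nonzero vector $\Omega\in\Hh$,
von Neumann algebras $M_p$ on $\Hh$ for $p\in\ZZ^2$, and a unitary $S$, such that
\begin{itemize}
\item[(a)] $M_q=M_p\otimes\Aa[p,q]$ whenever $p\le q$; and
\item[(b)] $S\Omega=\Omega$, $SM_pS^*=M_{p+r}$, and $\Ad S=\alpha_r$ on $\Aa$.
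\end{itemize}
The GNS representation of an $\alpha_r$-invariant state gives a tower with $M_p=L_p''$.
In any tower we write $\omega$ for the functional given by $\Omega$, and put
$M_p^-:=M_p\cap C_p'$ and $N_p:=(M_p^-)'$. Then
\begin{gather*}
M_p=M_p^-\otimes C_p,\qquad M_{p+e_1}^-=M_p\otimes A_p,\qquad M_{p+e_2}^-=M_p\otimes B_p,\\
N_p=C_p\otimes M_p',\qquad M_p'=A_p\otimes N_{p+e_1}=B_p\otimes N_{p+e_2}.
\end{gather*}
The symmetries of Remark~\ref{remark:symmetry} act on towers;
reflection replaces $M_p$ by $N_{-p}$, $N_p$ by $M_{-p}$, and $S$ by $S^*$.

Let $x_p(g,t)$ and $y_p(g,t)$ be the reduced $t$-predictors of $a_p(g)$ and $b_p(g)$ in $M_p$.
Let $x'_p(g,t)$ and $y'_p(g,t)$ be those of $a_{p-e_1}(g)$ and $b_{p-e_2}(g)$ in $N_p$.
By \eqref{eq:relations} and Lemma~\ref{lemma:monotone}, the numbers
$\norm{x_p(g,t)}_t$ and $\norm{x'_p(g,t)}_t$ are monotone functions of $p_2$, and
$\norm{y_p(g,t)}_t$ and $\norm{y'_p(g,t)}_t$ are monotone functions of $p_1$.
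We call the tower \emph{flat} if all these monotone functions are constant.
The symmetries permute the four families transitively, and preserve flatness.

We will show that $\omega$ is a multiple of $\tau$ on $\Aa$ in every flat tower, and deduce the
Theorem by compactness. Until then we fix a flat tower. With $s_p:=s_{M_p}$,
Lemmas~\ref{lemma:predictor}(1) and~\ref{lemma:monotone} give
\begin{equation}\label{eq:flat}
\begin{split}
x_p(g,t)&=x_{p-e_2}(g,t)\,c_p(\tU_g)\,s_p=s_p\,x_{p-e_2}(g,t)\,c_p(\tU_g),\\
y_p(h,u)&=y_{p-e_1}(h,u)\,c_p(V_h)\,s_p=s_p\,y_{p-e_1}(h,u)\,c_p(V_h).
\end{split}
\end{equation}
Let $m_p^A$, $m_p^B$, $n_p^A$ and $n_p^B$ be the suprema over $g$ and $t$ of the range
projections of $x_p(g,t)$, $y_p(g,t)$, $x'_p(g,t)$ and $y'_p(g,t)$, respectively.
Each family is closed under adjoints up to scalars, so these are also the suprema of the
initial projections. One may think of $m_p^A$ as the event that $A_p$ is not both tracial and
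independent of everything on its left, and of $n_{p+e_1}^A$ as the same event for the right.

A \emph{label on column $i$} is a vector which is a label for every $M_p$ with $p_1=i$.
Since $M_p^-\subseteq M_p\subseteq M_{p+e_2}^-$, we could equally use the algebras $M_p^-$.
Labels on rows are defined in the same way. A label is \emph{global} if it is a label for
every $M_p$ and is fixed by $S$.

\begin{lemma}\label{lemma:labels}
The vectors $\mu_i^A:=m_p^A\Omega$ and $\nu_i^A:=n_p^A\Omega$ depend only on $i=p_1$, and
are sharp labels on column $i$. Moreover, $\mu_i^A$ is a label on column $i+1$, and
\begin{equation}\label{eq:exclusive}
\Omega-\mu_i^A\perp\Omega-\nu_{i+1}^A.
\end{equation}
The same holds on rows for $\mu_j^B:=m_p^B\Omega$ and $\nu_j^B:=n_p^B\Omega$, where $j=p_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, $x_{p-e_2}x_{p-e_2}^*$ commutes with $s_p$, and their product is
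$x_px_p^*$. Hence
\begin{equation}\label{eq:transport}
m_p^A=m_{p-e_2}^As_p=s_pm_{p-e_2}^A.
\end{equation}
With Lemma~\ref{lemma:predictor}(2) and reflection, this proves the first statement.

Put $f:=1-m_p^A$. For $z\in M_pa_p(g)$ we have $\omega(fz)=0=\omega(zf)$ by
Lemma~\ref{lemma:predictor}(2). So $f$ represents a label for $M_p\otimes A_p=M_{p+e_1}^-$,
and $\mu_i^A$ is a label on column $i+1$. Write $f\Omega=f'\Omega$ with $f'\in N_{p+e_1}$,
and fix $a=a_p(g)$. The vectors $f\Omega$ and $af\Omega$ give the same functional on
$M_p\otimes A_p$, so $af\Omega=vf\Omega$ for some $v\in N_{p+e_1}$. Then
\[
(f\Omega\mid\Omega-\nu_{i+1}^A)=\omega\bigl((1-n_{p+e_1}^A)vf'a\bigr),
\]
which vanishes by Lemma~\ref{lemma:predictor}(2) for $N_{p+e_1}$.
The last statement follows by transposition.
\end{proof}

\begin{lemma}\label{lemma:global}
\textup{(1)} For each $i$ let $\xi_i$ be a label on column $i$ which is represented by positive
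contractions, and suppose $S\xi_i=\xi_{i+r_1}$. Then the averages of $\xi_i$ over intervals of
length tending to infinity converge to a global label $\bar\xi$, which is represented by
positive contractions. If $\Psi$ is a sharp global label and $\Psi\perp\bar\xi$,
then $\Psi\perp\xi_i$ for all $i$. The same holds for rows.

\textup{(2)} Let $\Psi\ne0$ be a sharp global label. Replacing $\Omega$ by $\Psi$ gives a flat
tower. If $q=(i,j)$ and $f\in M_q^-$ is a projection which represents $\Psi$, then the labels of
Lemma~\ref{lemma:labels} for the new tower are $f\mu_i^A$, $f\nu_i^A$, $f\mu_j^B$ and $f\nu_j^B$.
On $\Aa$, the functionals given by $\Psi$ and $\Omega-\Psi$ have sum $\omega$.
\end{lemma}

\begin{proof}
(1) By the mean ergodic theorem the averages converge to an $S$-invariant vector, uniformly in the
position of the interval. The labels $\xi_i$ with $i\le p_1$ have representatives in $M_p$, and
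those with $i\ge p_1$ have representatives in $M_p'$. Weak cluster points of their averages
represent $\bar\xi$. Using a left representative of $\xi_i$ and a right representative of $\Psi$,
we see that $(\xi_i\mid\Psi)\ge0$. This sequence is periodic with mean $(\bar\xi\mid\Psi)$,
so it vanishes if $\Psi\perp\bar\xi$.

(2) On every $M_p$ with $p\ge q$, the functional given by $\Psi$ is $\omega(f\,\cdot)$.
Replacing $z$ by $fz$ in \eqref{eq:predictor} shows that a predictor which commutes with $f$
is also a predictor for $\Psi$. By Lemma~\ref{lemma:predictor}(3), this applies to $x_q(g,t)$ in
$M_q$, and hence to $x_q(g,t)c_{q+e_2}(\tU_g)$ in $M_{q+e_2}$. By Lemma~\ref{lemma:monotone} and
symmetry, the new tower is flat. The new support in $M_q$ is $fs_q$, so $m_q^A$ is replaced by
$fm_q^A$. Likewise $n_q^A$ is replaced by $n_q^Af'$, where $f'\in N_q$ is a projection which
represents $\Psi$, and $n_q^Af'\Psi=n_q^Af\Omega=f\nu_i^A$.
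The last statement holds because each local element commutes with a projection which
represents $\Psi$.
\end{proof}

The next Proposition is the main step, and it is here that condition (i) is used.

\begin{prop}\label{prop:key}
Let $q=(i,j)$, and take reduced representatives in $M_q$.

\textup{(1)} Every $x_q(g,t)$ commutes with every $y_q(h,u)$. The elements
$x:=x_{q-e_2}(g,t)$ and $y:=y_{q-e_1}(h,u)$ of $M_q^-$ satisfy
\begin{equation}\label{eq:left}
xy\,c_q(W_{g,h})\Omega=yx\,\Omega.
\end{equation}

\textup{(2)} The projections $\hat\mu_i^A$ and $\hat\nu_i^A$ commute with $\hat\mu_j^B$ and
$\hat\nu_j^B$, and $\hat\mu_i^A\hat\nu_i^A\hat\mu_j^B\hat\nu_j^B=0$.
\end{prop}

\begin{proof}
(1) Put $v:=c_{q+e_2}(\tU_g)$, which commutes with $M_q\otimes B_q$. By flatness, $x_q(g,t)v$
is a $t$-predictor of $a_{q+e_2}(g)=va_q(g)$ in $M_{q+e_2}$. Apply \eqref{eq:predictor} to the
elements $z\,b_q(h)v$ with $z\in M_q$. This gives one of the equations assumed in
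Lemma~\ref{lemma:commute} for $a_q(g)$ and $b_q(h)$, and transposition gives the other.
So the predictors commute. By \eqref{eq:flat},
$xy\,c_q(\tU_gV_h)\Omega=yx\,c_q(V_h\tU_g)\Omega$, and multiplying by $c_q(\tU_gV_h)$
gives \eqref{eq:left}.

(2) Let $\xi$ be a label on column $i$, with representatives $z\in M_q^-$ and $z'\in N_q$.
Since $\xi$ is a label for $M_{q+e_2}\supseteq B_q$, Lemma~\ref{lemma:predictor}(3) shows that
$\hat\xi$ commutes with $m_q^B=\hat\mu_j^B$. By reflection, $z'$ commutes with $n_q^B$.
So if $n\in M_q^-$ represents $\nu_j^B$, then
$zn\Omega=n_q^Bz'\Omega=z'n_q^B\Omega=nz\Omega$. Thus $\hat\xi$ commutes with $\hat\nu_j^B$.

Take $x,y\in M_q^-$ as in (1), and let $x':=x'_{q+e_2}(k,t')$ and $y':=y'_{q+e_1}(l,u')$,
which belong to $M_q'$. Write $W:=c_q(W_{g,h})$ and $W':=c_q(W'_{k,l})$.
The reflection of \eqref{eq:left} is $x'y'W'\Omega=y'x'\Omega$.
The three algebras $M_q^-$, $C_q$ and $M_q'$ commute with one another, so
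\[
WW'\,xy\,x'y'\,\Omega=yx\,y'x'\,\Omega=W'W\,xy\,x'y'\,\Omega.
\]
By (i), $xy\,x'y'\Omega=0$ for all choices of the parameters.

The vector $\Xi:=x'y'\Omega$ lies in $s_q\Hh$, so \eqref{eq:flat} gives
$x_q(g,t)y_q(h,u)\Xi=0$ for all $g,t,h,u$. Hence $m_q^Ay_q(h,u)\Xi=0$. By (1), $m_q^A$ commutes with
each $y_q(h,u)$, and so $m_q^Am_q^B\Xi=0$. By \eqref{eq:transport} we can rewrite this as
$x'y'\Xi'=0$, where $\Xi':=m_{q-e_2}^Am_{q-e_1}^B\Omega\in M_q^-\Omega$.
The reflection of the argument just given now shows that $n_{q+e_2}^An_{q+e_1}^B\Xi'=0$.
These two projections are right representatives of $\nu_i^A$ and $\nu_j^B$ in $M_q'$.
Therefore $\hat\mu_i^A\hat\mu_j^B\hat\nu_j^B\hat\nu_i^A\Omega=0$, which completes the proof.
\end{proof}

\begin{cor}\label{cor:split}
The restriction of $\omega$ to $\Aa$ is a sum of at most four functionals, each coming from a
flat tower in which one of the families $m^A$, $n^A$, $m^B$, $n^B$ is identically zero.
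\end{cor}

\begin{proof}
Put $\xi_i:=\hat\mu_i^A\hat\nu_i^A\hat\mu_i^A\Omega$. The same vector is obtained from any left
representatives in an $M_p$ with $p_1=i$, or from any right representatives, so $\xi_i$ is a
label on column $i$. Define labels $\eta_j$ on rows in the same way from $\mu_j^B$ and $\nu_j^B$.
By Proposition~\ref{prop:key}(2), $\xi_i\perp\eta_j$ for all $i$ and $j$, and so
$\bar\xi\perp\bar\eta$. These two labels have commuting positive representatives.
Hence $\Psi:=1_{(0,1]}(\bar\xi)$ is a sharp global label with $\Psi\perp\bar\eta$ and
$\Omega-\Psi\perp\bar\xi$.

If a projection $f\in M_q^-$ represents a global label, then $f$ commutes with $\hat\mu_i^A$,
and $(f\mu_i^A\mid f\nu_i^A)=(\xi_i\mid f\Omega)$. By Lemma~\ref{lemma:global}, the tower of
$\Omega-\Psi$ therefore has $\mu_i^A\perp\nu_i^A$ for all $i$, and similarly the tower of $\Psi$
has $\mu_j^B\perp\nu_j^B$ for all $j$. By transposition it is enough to treat the first case.

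There, \eqref{eq:exclusive} gives the inequalities of projections
\[
s_q-\hat\mu_{i-1}^A\le\hat\nu_i^A\le s_q-\hat\mu_i^A
\qquad\text{in $M_q$, for $q_1=i$.}
\]
So $\norm{\Omega-\mu_i^A}$ is nondecreasing in $i$. It is also periodic, and hence both inequalities are
equalities. Thus $\nu_i^A=\Omega-\mu_i^A$ is independent of $i$, and is a sharp global label.
By Lemma~\ref{lemma:global}(2), its tower has $m^A=0$, and the tower of its complement has $n^A=0$.
\end{proof}

\begin{prop}\label{prop:flat}
In every flat tower, $\omega=\omega(1)\tau$ on $\Aa$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:split} and symmetry we may assume $n^A=0$. By
Lemma~\ref{lemma:predictor}(2), this gives
\begin{equation}\label{eq:A}
\omega\bigl(a_q(g)N_{q+e_1}\bigr)=0\qquad\text{for all $q$ and $g$.}
\end{equation}
We first show that
\begin{equation}\label{eq:C}
m_q^B\,c\,\Omega=0\qquad\text{whenever $c\in C_q$ and $\tau(c)=0$.}
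\end{equation}
By \eqref{eq:A}, $\Ad a_q(g)$ preserves $\omega$ on $M_q'=A_q\otimes N_{q+e_1}$.
So $z\Omega\mapsto za_q(g)\Omega$, for $z\in M_q'$, defines a self-adjoint unitary $v$ of
$s_qM_qs_q$. It represents the label $a_q(g)\Omega$, and hence $x_q(g,1)=v/2$.
Take $x$ and $y$ as in Proposition~\ref{prop:key}(1), with $t=1$, and write $y_q:=y_q(h,u)$.
Since $v$ commutes with $y_q$, \eqref{eq:flat} gives
\[
(xy)^*xy\,\Omega=(yx)^*yx\,\Omega=\tfrac14\,y_q^*y_q\Omega.
\]
The two sides of \eqref{eq:left} give the same functional on $N_q=C_q\otimes M_q'$.
It follows that the functional $z\mapsto(z\Omega\mid y_q^*y_q\Omega)$ on $N_q$ is invariant under
$\Ad c_q(W_{g,h})$. This holds for every $g$, so by (ii) the functional vanishes on $cM_q'$.
Thus $c\Omega$ is orthogonal to $y_q^*y_qM_q'\Omega$, which is dense in the initial space of $y_q$.
Taking the supremum over $h$ and $u$ gives \eqref{eq:C}.

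Now fix $j$ and a global label $\Psi$, and define $\varphi(z):=(z\Psi\mid\mu_j^B)$ for $z\in\Aa$.
Let $q_2=j$. Both $\Psi$ and $\mu_j^B$ have representatives in $N_{q+e_1}$.
By \eqref{eq:C} and \eqref{eq:A}, $\varphi$ therefore vanishes on the local elements of $cM_q'$ and of
$a_q(g)N_{q+e_1}$. For $q'\ge q$, the algebra $D:=C_q\otimes\Aa[q,q']$ satisfies
\[
D\subseteq C_q\otimes A_q\otimes\alpha_{e_1}(D).
\]
So Lemma~\ref{lemma:mixing} applies with $d=e_1$, and $\varphi=\varphi(1)\tau$ on $D$.
A given local element $z$ lies in such an algebra $D$ for all sufficiently negative $j$.
Averaging over these $j$ gives
\[
(z\Psi\mid\bar\mu)=\tau(z)(\Psi\mid\bar\mu),
\]
where $\bar\mu$ is the global label obtained from $(\mu_j^B)$.
Take $\Psi=F_n(\bar\mu)$ with $F_n(\lambda):=\lambda^{-1}1_{[1/n,1]}(\lambda)$, use a representative
of $\bar\mu$ which commutes with $z$, and let $n\to\infty$. We find that the sharp global label
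$\Psi_1:=1_{(0,1]}(\bar\mu)$ gives a multiple of $\tau$ on $\Aa$.

Since $\Omega-\Psi_1\perp\bar\mu$, Lemma~\ref{lemma:global} leaves only the case $n^A=m^B=0$.
In that case we have \eqref{eq:A}, and also $\omega(M_qb_q(h))=0$ for all $q$ and $h$.
Let $D$ be as above, and put $d:=e_1-e_2$. Then $D$ is contained in $\Aa[q-e_2,q'+e_1]$ and commutes with
$C_{q'+e_1}$, so
\[
D\subseteq A_{q-e_2}\otimes\alpha_d(D)\otimes B_{q'+d}.
\]
Here $\alpha_d(D)\otimes B_{q'+d}\subseteq N_{q+d}$ and $\alpha_d(D)\subseteq M_{q'+d}$.
Hence $\omega$ is unchanged when we apply the trace to the first factor and then to the last.
Lemma~\ref{lemma:mixing} gives $\omega=\omega(1)\tau$ on $D$, and so on $\Aa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Consider the GNS tower of an $\alpha_r$-invariant state $\omega$. The function
\[
p\mapsto\norm{x_{p+e_2}(g,t)}_t^2-\norm{x_p(g,t)}_t^2
\]
is nonnegative and invariant under translation by $r$. By Lemma~\ref{lemma:predictor}(1), its sum over each
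column is at most $1$. So its sum over $\ZZ^2/\ZZ r$ is at most
$R:=\max(\lvert r_1\rvert,\lvert r_2\rvert)$. The same is true of the absolute increments for
$y$, $x'$ and $y'$. List all these functions and all their translates as $\delta_1,\delta_2,\dots$,
in an order which does not depend on $\omega$, and put $\delta^\omega:=\sum_n2^{-n}\delta_n$. Then
\[
\sum_{p\in\ZZ^2/\ZZ r}\delta^\omega(p)\le R.
\]

Suppose the Theorem fails for $z$ and $\epsilon$. For each $n$ there is then a state for which the set
in the Theorem has at least $n$ elements, and one of these elements has $\delta^\omega(p)\le R/n$.
Putting $\omega_n:=\omega\circ\alpha_p$, we obtain $\alpha_r$-invariant states with
\[
\lvert\omega_n(z)-\tau(z)\rvert>\epsilon\quad\text{and}\quad\delta^{\omega_n}(0)\le R/n.
\]

Take the ultraproduct of their GNS representations, vectors and unitaries along a free ultrafilter.
Let $M_p$ be generated by the bounded sequences from the algebras $M_p$ of these towers.
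Since $\Aa[p,q]$ and $A_p$ are full matrix algebras, this is a tower, and $M_p^-$ is generated by
the corresponding bounded sequences. By Lemma~\ref{lemma:ultra}, so is $N_p$.
For fixed $p$, $g$ and $t$, each of the four sequences of reduced predictors is bounded by
Lemma~\ref{lemma:predictor}(1). It defines an operator which satisfies \eqref{eq:predictor} on a weakly
dense subalgebra, and which is therefore a predictor in the limit tower. So the seminorms of the
predictors pass to the limit. Since $\delta^{\omega_n}(0)\to0$, the limit tower is flat.
Its state differs from $\tau$ at $z$ by at least $\epsilon$, contrary to Proposition~\ref{prop:flat}.
\end{proof}

\begin{remark}
View $\Aa$ as a chain with sites $\CC^2\otimes H\cong\CC^{32}$. Then $\alpha_{(1,1)}$ is translation by
two sites, and $\beta:=\alpha_{(-1,1)}$ is the circuit which applies the gate \eqref{eq:theta} to all
even pairs of neighbors and then to all odd pairs.
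With $r=(1,1)$, the Theorem says that $\omega\circ\beta^n\to\tau$ as $n\to\pm\infty$
for every translation-invariant state $\omega$. Multiples of $(1,1)$ give the same for every spatially
periodic state. The exceptional times are bounded in number, but their position cannot be bounded,
because $\omega$ may be replaced by $\omega\circ\beta^{-n}$.
With $r=(-1,1)$, the Theorem says that in a stationary state, translation-invariant or not,
all but boundedly many translates of an observable are within $\epsilon$ of equilibrium.
Our proof gives no numerical value for $\kappa$.
\end{remark}

\section{Invariant states of the Cuntz algebra}\label{section:OE}

The state $\tau\circ\Phi$ of $\Oo_E$ is faithful and $\alpha$-invariant.

\begin{theorem}\label{theorem:OE}
Let $w$ be admissible, let $E=E^w$, and let $r\in\NN^2$ have positive coordinates.
If $\omega$ is an $\alpha_r$-invariant state of $\Oo_E$ and $p\in\NN^2$ is linearly independent of $r$, then
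$\omega\circ\alpha_p^n\to\tau\circ\Phi$ in the weak$^*$ topology as $n\to\infty$.
\end{theorem}

\begin{proof}
The restriction of $\omega$ to $\Ff_E$ extends to an $\alpha_r$-invariant state of
$\Aa=\overline{\bigcup_n\alpha_{-nr}(\Ff_E)}$. By Theorem~\ref{theorem:main}, every cluster point
$\varphi$ of $(\omega\circ\alpha_p^n)$ is an $\alpha_r$-invariant extension of $\tau$.
It remains to show that $\varphi(x)=0$ for $x=i_E(\xi)i_E(\eta)^*$, where $\xi\in E_s$ and
$\eta\in E_t$ are unit vectors and $s\ne t$.

The action of $\ZZ^2$ on $\Aa$ is faithful. Indeed, Theorem~\ref{theorem:main} for a pure
shift-invariant product state shows that its kernel lies in $\ZZ(1,1)$, and the shift has infinite order.
So there is a unitary $y$ in some $\Kk(E_q)$ such that $z:=\alpha_s(y)\alpha_t(y)^*\ne1$, and then
$\tau(z)\ne1$.

Put $X_n:=x^*\alpha_{nr}(x)\in\Ff_E$. We have $x\alpha_t(y)=\alpha_s(y)x$, and $\alpha_{nr}(x)$ commutes
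with $\Kk(E_{nr})$. So for large $n$ we have $X_n\alpha_s(y)=\alpha_t(y)X_n$, and hence
$\tau(X_nz)=\tau(X_n)$. The same argument applies to $\alpha_{jr}(y)$, so we may replace $z$ by
$z_m:=m^{-1}\sum_{j=1}^m\alpha_{jr}(z)$. Therefore
\[
\lvert1-\tau(z)\rvert\,\limsup_n\lvert\tau(X_n)\rvert\le\norm{z_m-\tau(z)1}_{L^2(\tau)}.
\]
The right side tends to zero as $m\to\infty$, because distant translates of $z$ lie in different
tensor factors. Thus $\tau(X_n)\to0$. By invariance and the Cauchy--Schwarz inequality,
\[
\lvert\varphi(x)\rvert^2\le\frac1{m^2}\sum_{i,j=1}^m\varphi\bigl(\alpha_{ir}(x)^*\alpha_{jr}(x)\bigr)
\le\frac1{m^2}\sum_{i,j=1}^m\lvert\tau(X_{\lvert i-j\rvert})\rvert\longrightarrow0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:unique}
Let $w$ be admissible, let $E=E^w$, and let $s,t\in\NN^2$ be linearly independent.
Then $\tau\circ\Phi$ is the only state of $\Oo_E$ which is invariant under $\alpha_s$ and $\alpha_t$, and
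\[
\frac1{n^2}\sum_{i,j=1}^n\alpha_{is+jt}(z)\longrightarrow\tau(\Phi(z))1
\qquad\text{in norm, for every $z\in\Oo_E$.}
\]
Moreover, $\Oo_E$ is simple, and $E$ has no twisted unit.
\end{cor}

\begin{proof}
Uniqueness follows from Theorem~\ref{theorem:OE} with $r=s+t$ and $p=s$.
If $(\omega_n)$ is any sequence of states, then every cluster point of the compositions of $\omega_n$ with
the $n$th average is invariant. This gives norm convergence for self-adjoint $z$, and hence for all $z$.
A proper closed ideal is invariant under $\alpha$, so by the Markov--Kakutani theorem it is annihilated by
an invariant state. Since $\tau\circ\Phi$ is faithful, the ideal is zero.
Finally, a twisted unit would give unit vectors $u_p\in E_p$ with $u_pu_q\in\CC u_{p+q}$.
Their vector states would define an invariant state of $\Aa$ other than $\tau$,
contrary to Theorem~\ref{theorem:main}.
\end{proof}

\begin{remark}
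We have not treated states which are invariant only along a coordinate axis. This restriction disappears
if we pass to the product system $F$ over $\NN^2$ with fibers $F_{(m,n)}:=E^w_{(2m+n,\,m+2n)}$, which has
the same core. For any linearly independent $r,p\in\NN^2$, the powers of $\alpha_p$ carry every
$\alpha_r$-invariant state of $\Ff_F$ to the trace. Taking $r=e_1$ and $p=e_2$ gives the exact analogue for
$F$ of the statement which was disproved for $\times2$ and $\times3$ in \cite{bg}.
\end{remark}

\begin{thebibliography}{20}

\bibitem{am} S.~Albandik and R.~Meyer, \emph{Product systems over Ore monoids},
Doc.\ Math.\ \textbf{20} (2015), 1331--1402.

\bibitem{arv} W.~Arveson, \emph{Continuous analogues of Fock space},
Mem.\ Amer.\ Math.\ Soc.\ \textbf{80} (1989), no.~409.

\bibitem{bg} C.~Badea and S.~Grivaux, \emph{Around Furstenberg's times $p$, times $q$ conjecture:
times $p$-invariant measures with some large Fourier coefficients}, arXiv:2303.01089.

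\bibitem{br} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical
Mechanics~1}, second edition, Springer, 1987.

\bibitem{ek} M.~Einsiedler and A.~Katok, \emph{Invariant measures on $G/\Gamma$ for split simple
Lie groups}, Comm.\ Pure Appl.\ Math.\ \textbf{56} (2003), 1184--1221.

\bibitem{fowler} N.~J.~Fowler, \emph{Discrete product systems of finite-dimensional Hilbert spaces,
and generalized Cuntz algebras}, arXiv:math/9904116.

\bibitem{fs} N.~J.~Fowler and A.~Sims, \emph{Product systems over right-angled Artin semigroups},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{354} (2002), 1487--1509.

\bibitem{guwz} J.~G\"utschow, S.~Uphoff, R.~F.~Werner and Z.~Zimbor\'as, \emph{Time asymptotics and
entanglement generation of Clifford quantum cellular automata},
J.\ Math.\ Phys.\ \textbf{51} (2010), 015203.

\bibitem{haagerup} U.~Haagerup, \emph{The standard form of von Neumann algebras},
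Math.\ Scand.\ \textbf{37} (1975), 271--283.

\bibitem{jki} C.~Jonay, V.~Khemani and M.~Ippoliti, \emph{Tri-unitary quantum circuits},
arXiv:2106.07686.

\bibitem{kr} A.~Kapustin and D.~Radamovich, \emph{Chaos and thermalization in Clifford--Floquet
dynamics}, arXiv:2601.00511.

\bibitem{nt} H.~Narnhofer and W.~Thirring, \emph{$C^*$-dynamical systems that are asymptotically
highly anticommutative}, Lett.\ Math.\ Phys.\ \textbf{35} (1995), 145--154.

\bibitem{petz} D.~Petz, \emph{Sufficient subalgebras and the relative entropy of states of a
von Neumann algebra}, Comm.\ Math.\ Phys.\ \textbf{105} (1986), 123--131.

\bibitem{cat} \emph{Quantum many-body cat maps and the Second Law of Thermodynamics},
preprint, arXiv:2612.18063.

\bibitem{raynaud} Y.~Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces},
J.\ Operator Theory \textbf{48} (2002), 41--68.

\bibitem{rudolph} D.~J.~Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy},
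Ergodic Theory Dynam.\ Systems \textbf{10} (1990), 395--406.

\end{thebibliography}
\end{document}
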